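\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title[A Short Proof of the Orthogonality of Defect Ideals]
{A Short Proof of the Orthogonality of Defect Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

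\begin{abstract}
Let $\varphi\colon A\to B$ be a Jordan homomorphism, where $A$ and $B$ are associative algebras in characteristic not $2$ and $A$ is generated by $[[A,A],[A,A]]$. Cao Minh Nam proved that the two defect ideals of $\varphi$ annihilate each other and add up to $\Alg(\varphi(A))$. We give a short proof that starts from the definition of a Jordan homomorphism and quotes no other result. The two defects commute modulo the center, and one application of an inner derivation turns this into orthogonality. The argument also gives an orthogonality statement for arbitrary $A$. We add short proofs that the resulting annihilator bound is sharp and that $\varphi$ is standard when $A$ is unital and equal to its commutator ideal.
\end{abstract}

\maketitle

\section{Introduction}

We work over a field $\F$ with $\operatorname{char}\F\neq2$. Algebras are associative and need not have an identity. We write $x\circ y=xy+yx$ and $[x,y]=xy-yx$. Products and commutators of subspaces always mean linear spans. The subalgebra generated by a set $L$, with no identity adjoined, is $\Alg(L)$. For an algebra $A$, the symbols $Z(A)$, $\Ann(A)$ and $K(A)$ stand for its center, its two-sided annihilator and the ideal generated by $[A,A]$. A subspace $L$ with $[L,A]\subseteq L$ is a \emph{Lie ideal}.

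A \emph{Jordan homomorphism} is a linear map $\varphi\colon A\to B$ with $\varphi(x\circ y)=\varphi(x)\circ\varphi(y)$ for all $x,y\in A$. Its \emph{defects} are
\[
a(x,y)=\varphi(xy)-\varphi(x)\varphi(y),\qquad
b(x,y)=\varphi(xy)-\varphi(y)\varphi(x).
\]
The values of $a$ generate an ideal $V_\varphi$ of $\Alg(\varphi(A))$, and those of $b$ generate an ideal $W_\varphi$. These are the \emph{defect ideals}. The map $\varphi$ is \emph{splittable} \cite{Bresar2025} if $V_\varphi\cap W_\varphi=0$. It is \emph{standard} \cite{BZ} if it is the sum of a homomorphism and an antihomomorphism whose images annihilate each other.

The study of the defects goes back to Jacobson and Rickart \cite{JR}, Herstein \cite{Herstein1956} and Smiley \cite{Smiley}; see \cite{BZsurvey} for a survey. The identity $a(x,y)b(x,y)=0$ always holds \cite{JR}, and the difficulty is to make the arguments of the two factors independent. Bre\v{s}ar did this for maps onto semiprime algebras \cite[Corollary~2.2]{Bresar1989}. He later proved that such maps are standard if $A=\Alg([[A,A],[A,A]])$ \cite[Theorem~3.1]{Bresar2022}. Under this hypothesis on $A$ alone, Cao Minh Nam recently obtained the following result \cite[Theorem~A]{Nam}. Our purpose is to give a simpler proof of it.

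\begin{theoremA}
If $A=\Alg([[A,A],[A,A]])$, then every Jordan homomorphism $\varphi\colon A\to B$ satisfies
\[
V_\varphi W_\varphi=W_\varphi V_\varphi=0
\quad\text{and}\quad
V_\varphi+W_\varphi=\Alg(\varphi(A)).
\]
Hence $V_\varphi\cap W_\varphi\subseteq\Ann(\Alg(\varphi(A)))$.
\end{theoremA}

Two further theorems accompany this one in \cite{Nam}, and we prove them as well. The first says that the intersection can be nonzero and fill the annihilator. The algebras used for it in \cite[Theorem~B]{Nam} have dimensions $36$ and $73$.

\begin{theoremB}
There is a Jordan homomorphism $\varphi\colon A\to B$ with $\dim A=8$, $\dim B=17$ and $A=\Alg([[A,A],[A,A]])$ for which $V_\varphi\cap W_\varphi$ is one-dimensional and equal to $\Ann(\Alg(\varphi(A)))$.
\end{theoremB}

The second \cite[Theorem~C]{Nam} answers a question of Bre\v{s}ar and Zelmanov, who had proved standardness for surjective maps \cite[Theorem~2.10]{BZ}.

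\begin{theoremC}
If $A$ is unital and $A=K(A)$, then every Jordan homomorphism $\varphi\colon A\to B$ is splittable and standard. More precisely, $\Alg(\varphi(A))$ is unital and has exactly one central idempotent $\varepsilon$ for which $\varepsilon\varphi$ is a homomorphism and $(1-\varepsilon)\varphi$ is an antihomomorphism.
\end{theoremC}

The only earlier proof of Theorem~A that we know is the one in \cite{Nam}. It invokes Bre\v{s}ar's cyclic identity for skew-symmetric maps \cite[Theorem~2.1]{Bresar2022}, which depends in turn on his theorem on Jordan derivations \cite[Theorem~3.1]{Bresar2005}. It then derives Leibniz formulas and cross relations for the defects, solves a linear system for expressions in six variables, and uses induction to insert words between two defects.

We need neither of those two theorems, and we replace the subsequent computations by two observations valid for every Jordan homomorphism. First, $[a(x,y),b(z,w)]$ is central, so a commutator of two values of $a$ commutes with all values of $b$. Second, if $u$ commutes with all values of $b$, then $[u,\varphi(t)]$ \emph{annihilates} every commutator of two values of $b$. This comes from applying $[u,\,\cdot\,]$ to the identity $b(t^2,w)=\varphi(t)\circ b(t,w)$. The hypothesis on $A$ enters the proof of orthogonality only at the end, to ensure that the elements so obtained generate the defect ideals. From \cite{Nam} we retain two general ideas: reducing to a smaller set of generators, and exploiting an alternating product of defects.

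Section~\ref{sec:generators} finds generators for the defect ideals. Section~\ref{sec:identities} contains the two observations and the proof of Theorem~A. Theorems~B and~C are proved in Sections~\ref{sec:sharp} and~\ref{sec:unital}. All references below are for attribution only.

\section{Generators of the defect ideals}\label{sec:generators}

In this section and the next, $A$ is an arbitrary algebra and $\varphi\colon A\to B$ is a Jordan homomorphism. For a subspace $L\subseteq A$, let $a(L,A)$ be the span of the elements $a(x,y)$ with $x\in L$ and $y\in A$, and define $b(L,A)$ likewise. Put
\[
R=\Alg(\varphi(A)),\quad G=[[A,A],[A,A]],\quad \cV=a(A,A),\quad \cW=b(A,A).
\]
By the Jacobi identity, $G$ is a Lie ideal of $A$.

We use some standard formulas; compare \cite[Section~2]{BZ}. The map $\varphi$ preserves squares. Since $[[x,y],z]=x\circ(y\circ z)-y\circ(x\circ z)$, it also satisfies
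\begin{equation}\label{eq:triple}
[[\varphi(x),\varphi(y)],\varphi(z)]=\varphi([[x,y],z]).
\end{equation}
From $2xy=x\circ y+[x,y]$ we get
\begin{equation}\label{eq:halves}
\begin{aligned}
2a(x,y)&=\varphi([x,y])-[\varphi(x),\varphi(y)],\\
2b(x,y)&=\varphi([x,y])+[\varphi(x),\varphi(y)].
\end{aligned}
\end{equation}
Thus $a$ and $b$ are alternating, and $a(x,y)+b(x,y)=\varphi([x,y])$.

\begin{lemma}\label{lem:basic}
For all $x,y,z\in A$,
\begin{align}
[a(x,y),\varphi(z)]&=-a([x,y],z), & [b(x,y),\varphi(z)]&=b([x,y],z),\label{eq:bracket}\\
a(x^2,y)&=\varphi(x)\circ a(x,y), & b(x^2,y)&=\varphi(x)\circ b(x,y).\label{eq:square}
\end{align}
\end{lemma}

\begin{proof}
Put $c=[x,y]$. By \eqref{eq:triple},
\[
\bigl[\varphi(c)\pm[\varphi(x),\varphi(y)],\,\varphi(z)\bigr]=[\varphi(c),\varphi(z)]\pm\varphi([c,z]),
\]
which is \eqref{eq:bracket} in view of \eqref{eq:halves}. For \eqref{eq:square}, replace $x$ by $x^2$ in \eqref{eq:halves} and use the identity $[r^2,s]=r\circ[r,s]$ in both $A$ and $B$.
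\end{proof}

The next lemma adapts two familiar facts about a Lie ideal. The left ideal it generates is two-sided \cite[Remark~3.11]{Bresar2025}, and the Jordan subalgebra it generates is an associative subalgebra (compare \cite{BEPV} for $[A,A]$).

\begin{lemma}\label{lem:generators}
Let $I$ be the ideal of $R$ generated by $M=a(G,A)$. Then
\[
I=M+RM=M+MR\quad\text{and}\quad a(\Alg(G),A)\subseteq I.
\]
The same holds with $b$ in place of $a$.
\end{lemma}

\begin{proof}
Since $[G,A]\subseteq G$, formula \eqref{eq:bracket} gives $[M,\varphi(A)]\subseteq M$. The left ideal $M+RM$ is therefore stable under right multiplication by $\varphi(A)$, so it equals $I$. By symmetry, so does $M+MR$.

The subspace $T=\{x\in A\mid a(x,A)\subseteq I\}$ contains $G$. By \eqref{eq:square} it is closed under squares, hence under $\circ$. For $x\in T$ and $g\in G$ we obtain
\[
2xg=x\circ g+[x,g]\in T+G=T.
\]
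Thus $T$ contains $\Alg(G)$. The proof for $b$ is identical.
\end{proof}

\section{Commutators of defects}\label{sec:identities}

We first show that the two defects commute modulo the center.

\begin{lemma}\label{lem:central}
The following inclusions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $[\cV,\cW]\subseteq Z(R)$. Consequently, $[\cV,\cV]$ commutes with $\cW$.
\item $a(G,A)\subseteq[[\cV,\cV],\varphi(A)]$ and $b(G,A)\subseteq[\cW,\cW]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y,z,w\in A$ and put
\[
c=[x,y],\quad d=[z,w],\quad \hat c=[\varphi(x),\varphi(y)],\quad \hat d=[\varphi(z),\varphi(w)].
\]

(1) By \eqref{eq:triple}, we have $[\hat c,\varphi(t)]=\varphi([c,t])$ and $[\hat d,\varphi(t)]=\varphi([d,t])$ for all $t\in A$. In particular, $[\hat c,\varphi(d)]=\varphi([c,d])=[\varphi(c),\hat d]$. Hence the mixed terms cancel in
\[
4[a(x,y),b(z,w)]=[\varphi(c)-\hat c,\ \varphi(d)+\hat d]=[\varphi(c),\varphi(d)]-[\hat c,\hat d].
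\]
The elements $[\varphi(c),\varphi(d)]$ and $[\hat c,\hat d]$ have the same commutator with $\varphi(t)$, namely $\varphi([[c,d],t])$. For the first this is \eqref{eq:triple}, and for the second it follows from the Jacobi identity. Their difference is therefore central in $R$. Finally, $[[\cV,\cV],\cW]\subseteq[\cV,[\cV,\cW]]=0$.

(2) Apply \eqref{eq:bracket} twice, substitute $\varphi(d)=a(z,w)+b(z,w)$, and use (1):
\begin{align*}
a([c,d],t)&=[[a(x,y),\varphi(d)],\varphi(t)]=[[a(x,y),a(z,w)],\varphi(t)],\\
b([c,d],t)&=[[b(x,y),\varphi(d)],\varphi(t)]=[[b(x,y),b(z,w)],\varphi(t)].
\end{align*}
The last expression lies in $[\cW,\cW]$ by the Jacobi identity, because $[\cW,\varphi(A)]\subseteq\cW$ by \eqref{eq:bracket}. As the elements $[c,d]$ span $G$, both inclusions follow.
\end{proof}

The next lemma converts commutation into annihilation.

\begin{lemma}\label{lem:annihilate}
If $u\in R$ commutes with $\cW$, then
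\[
[u,\varphi(t)]\,[\cW,\cW]=[\cW,\cW]\,[u,\varphi(t)]=0\quad\text{for all }t\in A.
\]
\end{lemma}

\begin{proof}
Put $\delta(t)=[u,\varphi(t)]$. Since $[\cW,\varphi(t)]\subseteq\cW$, the Jacobi identity shows that $\delta(t)$ also commutes with $\cW$. Applying the derivation $[u,\,\cdot\,]$ to $b(t^2,w)=\varphi(t)\circ b(t,w)$ gives $0=\delta(t)\circ b(t,w)$. Thus
\[
\delta(t)\,b(t,w)=0=b(w,t)\,\delta(t)\quad\text{for all }t,w\in A.
\]
It follows that the multilinear map
\[
(x,y,t,z,w)\longmapsto b(x,y)\,\delta(t)\,b(z,w)
\]
vanishes whenever two adjacent arguments are equal. It therefore changes sign under adjacent transpositions, and is unchanged by the even permutation that exchanges the pair $(x,y)$ with the pair $(z,w)$. Since $\delta(t)$ commutes with $\cW$, this says that
\[
\delta(t)\,[b(x,y),b(z,w)]=[b(x,y),b(z,w)]\,\delta(t)=0.\qedhere
\]
\end{proof}

Together the lemmas give orthogonality in a form that needs no hypothesis on $A$.

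\begin{proposition}\label{prop:general}
The ideals of $R$ generated by $a(\Alg(G),A)$ and by $b(\Alg(G),A)$ annihilate each other.
\end{proposition}

\begin{proof}
Put $M=a(G,A)$ and $N=b(G,A)$. By Lemma~\ref{lem:central}(1), Lemma~\ref{lem:annihilate} applies to every $u\in[\cV,\cV]$. Hence $MN=NM=0$ by Lemma~\ref{lem:central}(2). By Lemma~\ref{lem:generators}, the two products of the ideals in question are
\[
(M+RM)(N+NR)=0\quad\text{and}\quad(N+RN)(M+MR)=0.\qedhere
\]
\end{proof}

The remaining assertions of Theorem~A are immediate, and we obtain them as in \cite{Nam}.

\begin{proof}[Proof of Theorem~A]
Since $A=\Alg(G)$, Proposition~\ref{prop:general} gives $V_\varphi W_\varphi=W_\varphi V_\varphi=0$. Modulo $V_\varphi+W_\varphi$, the map $\varphi$ is a homomorphism, and it kills $[A,A]$ because $\varphi([x,y])=a(x,y)+b(x,y)$. It therefore kills $\Alg(G)=A$, so $V_\varphi+W_\varphi=R$. An element of $V_\varphi\cap W_\varphi$ annihilates both $W_\varphi$ and $V_\varphi$ on either side, and thus lies in $\Ann(R)$.
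\end{proof}

\begin{remark}
The only property of $\F$ used so far is that $2$ is invertible. Theorem~A and Proposition~\ref{prop:general} thus hold over any commutative ring containing $\frac12$.
\end{remark}

\section{Sharpness of the bound}\label{sec:sharp}

As in \cite[Section~3]{BZ} and \cite[Section~4]{Nam}, we lift the diagonal map $A\to A\oplus A^{\mathrm{op}}$ to a one-dimensional annihilator extension. We construct the extension as a quotient, so there is no cocycle identity to check.

\begin{proof}[Proof of Theorem~B]
Let $S$ be the $9$-dimensional subalgebra of $\mathrm{M}_4(\F)$ spanned by the matrix units $E_{ij}$ with $1\le i\le3$ and $2\le j\le4$. Its middle block is a copy of $\mathrm{M}_2(\F)$. Since $\mathfrak{sl}_2(\F)$ is perfect, the Lie ideal $H=[[S,S],[S,S]]$ contains $E_{23}$ and $E_{32}$. It then contains $E_{12}=[E_{13},E_{32}]$ and $E_{24}=[E_{23},E_{34}]$. From $E_{22}=E_{23}E_{32}$ and $E_{ij}=E_{i2}E_{2j}$ we conclude that $S=\Alg(H)$.

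The element $n=E_{14}$ annihilates $S$. Put
\[
A=S/\F n,\qquad B=(S\oplus S^{\mathrm{op}})/\F(n,n),\qquad \varphi(\bar x)=\overline{(x,x)},
\]
where bars denote cosets. These algebras have dimensions $8$ and $17$, we have $A=\Alg([[A,A],[A,A]])$, and $\varphi$ is a well-defined Jordan homomorphism. With commutators computed in $S$, its defects are
\[
a(\bar x,\bar y)=\overline{(0,[x,y])},\qquad b(\bar x,\bar y)=\overline{([x,y],0)}.
\]
Commutators generate the algebra $S$. Hence $\Alg(\varphi(A))=B$, and $V_\varphi$ and $W_\varphi$ are the images of $0\oplus S^{\mathrm{op}}$ and $S\oplus0$. Their intersection is the image $Q$ of $\F n\oplus\F n$, which is one-dimensional and annihilates $B$.

Conversely, let $\overline{(x,y)}\in\Ann(B)$ and put $e=E_{22}+E_{33}$. Multiply on each side by $\overline{(e,0)}$ and by $\overline{(0,e)}$. Since $\F(n,n)$ meets each summand of $S\oplus S^{\mathrm{op}}$ trivially, we get $ex=xe=ey=ye=0$. This forces $x,y\in\F n$, so $\Ann(B)=Q$.
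\end{proof}

\section{The unital case}\label{sec:unital}

To deduce Theorem~C, we must pass from $A=K(A)$ to generation by double commutators. In \cite[Section~7]{Nam} this is done by comparing $T$-ideals. We instead pass to a simple quotient and use, as in \cite[Corollary~2.3]{Bresar2022}, a special case of a lemma of Herstein \cite[Lemma~1]{Herstein1970}. We include its proof.

\begin{lemma}\label{lem:herstein}
Let $L$ be a Lie ideal of a simple unital algebra $S$. If $[L,L]\subseteq Z(S)$, then $L\subseteq Z(S)$.
\end{lemma}

\begin{proof}
Suppose that $u\in L$ is not central, and let $D=[u,\,\cdot\,]$. For every $x\in S$, both $D^2(x)$ and $D^2(x)u=D^2(xu)$ lie in the field $Z(S)$. Hence $D^2=0$, and $2D(x)D(y)=D^2(xy)=0$ for all $x,y\in S$. Replacing $y$ by $yx$ gives $D(x)SD(x)=0$. Simplicity yields $D=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:unital}
If $A$ is unital and $A=K(A)$, then $A=G+G^2$, where $G=[[A,A],[A,A]]$.
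\end{proposition}

\begin{proof}
Since $[G,G]$ is a Lie ideal, the ideal it generates is $I=A[G,G]$. The identity $x[g,h]=[xg,h]-[x,h]g$, used in the same way in \cite[Lemma~7.3]{Nam}, shows that $I\subseteq G+G^2$. If $I\neq A$, then $A/I$ has a simple unital quotient $S$. Applying Lemma~\ref{lem:herstein} to $[[S,S],[S,S]]$, then to $[S,S]$, and then to $S$, we find that $S$ is commutative. This is impossible, since $A=K(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Put $R=\Alg(\varphi(A))$. The idempotent $p=\varphi(1)$ satisfies $pr+rp=2r$ for $r\in\varphi(A)$. Multiplying by $p$ on each side gives $pr=prp=rp$, and so $pr=rp=r$. Thus $p$ is the identity of $R$, and $\Ann(R)=0$.

By Proposition~\ref{prop:unital} and Theorem~A, we have $R=V_\varphi\oplus W_\varphi$. In particular, $\varphi$ is splittable, and there is a central idempotent $\varepsilon$ with $W_\varphi=\varepsilon R$ and $V_\varphi=(1-\varepsilon)R$.

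Let $e$ be any central idempotent of $R$. The map $e\varphi$ is a homomorphism exactly when $eV_\varphi=0$, that is, when $e=e\varepsilon$. The map $(1-e)\varphi$ is an antihomomorphism exactly when $(1-e)W_\varphi=0$, that is, when $\varepsilon=e\varepsilon$. Both conditions hold if and only if $e=\varepsilon$. The decomposition $\varphi=\varepsilon\varphi+(1-\varepsilon)\varphi$ shows that $\varphi$ is standard.
\end{proof}

\end{document}
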